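\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\VV}{\mathbf V}
\DeclareMathOperator{\End}{End}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Corr}[Th]{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Codimension growth of special Jordan PI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16R10, 17C05, 17C70}
\keywords{PI-algebras; codimension growth; special Jordan algebras; weak identities; Jordan superalgebras}
\begin{abstract}
The codimensions of an associative PI-algebra grow at most exponentially.
For Lie and Poisson PI-algebras they are stratified by a scale of functions reaching almost $n!$,
and V.Petrogradsky conjectured that this scale, or a similar one, appears for Jordan PI-algebras.
We prove that the codimensions of every special Jordan PI-algebra in characteristic zero are bounded by $C^n\sqrt{n!}$.
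So, no function of the scale above $\sqrt{n!}$ occurs for special algebras.
The Jordan algebra of a bilinear form shows that the bound is sharp.
We derive the bound from a structure theorem: a nonzero ideal of weak Jordan identities contains a power of the product
of the ideal of identities of a bilinear form and an ideal of Capelli type.
\end{abstract}
\maketitle

The codimension sequence measures how far an algebra is from being free.
For each classical variety, the first question is how strongly one nontrivial identity restricts this sequence.
We answer it for special Jordan algebras, with no assumption on the number of generators or on the radical.

The ground field $K$ has characteristic zero. In an associative algebra we write
$a\circ b=\frac12(ab+ba)$, $\{a,b,c\}=abc+cba$ and $[a,b]=ab-ba$; products and powers without the sign $\circ$ are associative, except in Section~\ref{Spoint}.
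The letter $C$ denotes constants independent of $n$, not necessarily the same each time.

\section{Introduction: Codimension growth of associative, Lie and Jordan PI-algebras}

\subsection{Associative, Lie and Poisson algebras}
For an algebra $R$, let $c_n(R)$ be the dimension of the space of multilinear polynomials in $n$ variables modulo the identities of $R$.
\begin{Th}[Regev \cite{Regev}]
If $R$ is an associative PI-algebra, then $c_n(R)\le C^n$.
\end{Th}
This fails for Lie algebras. Their growth is described by Petrogradsky's scale
\begin{equation}\label{scale}
\Psi^2_\alpha(n)=(n!)^{1-1/\alpha},\qquad
\Psi^q_\alpha(n)=\frac{n!}{(\ln^{(q-2)}n)^{n/\alpha}},\quad q\ge3,
\end{equation}
where $\ln^{(s)}$ is the iterated logarithm.
\begin{Th}[Petrogradsky \cite{Pe97,Pe23}]
The codimensions of a Lie PI-algebra, or of a Poisson algebra with a nontrivial Lie identity, are eventually bounded by a function~\eqref{scale}.
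The variety of solvable Lie algebras of length $q\ge3$ has $c_n=\Psi^q_1(n)(1+o(1))^n$.
\end{Th}

\subsection{Jordan algebras}
A Jordan algebra is {\it special} if it embeds into an associative algebra with the product $\circ$.
It is a {\it PI-algebra} if it has an identity that fails in some special algebra.
The basic example is the algebra $B=K\oplus V_\infty$ of a nondegenerate symmetric bilinear form on a space of infinite dimension.
It is special and PI, and its codimensions are overexponential (Drensky~\cite{Dr87}).
Further results on the growth are due to Giambruno and Zaicev~\cite{GZa}, Giambruno and Zelmanov~\cite{GZe},
and Popov~\cite{Popov}, who constructs a Jordan algebra from any Lie superalgebra.
Shestakov proved that the associative envelope of a {\it finitely generated} special Jordan PI-algebra is a PI-algebra~\cite{She},
so Regev's theorem applies in that case.

In \cite[Remark 1]{Pe23}, see also \cite{Pe22}, it is conjectured that scale~\eqref{scale}, or a similar one, appears for Jordan PI-algebras.
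The upper bounds for Lie algebras carry over to special Jordan algebras, because $a\circ b$ and $[a,b]$ have the same leading word.
We know of no better general bound in the literature.

\subsection{Weak identities}
Let $\cA$ be the free unital associative algebra on $X=\{x_1,x_2,\dots\}$, let $P_n$ be its multilinear component in $x_1,\dots,x_n$,
and let $\cJ\subset\cA$ be the Jordan subalgebra generated by $X$.
A subspace of $\cA$ is {\it invariant} if it is stable under all substitutions $X\to\cJ$.
A {\it weak T-ideal} is an invariant ideal $I\subset\cA$; see~\cite{Dr20}. We put $c_n(\cA/I)=\dim P_n/(P_n\cap I)$.
For a special Jordan PI-algebra $J$, the associative polynomials vanishing on $J$ form a weak T-ideal $I\neq0$, and $c_n(J)\le c_n(\cA/I)$.

If $T$ is a T-ideal of $\cJ$, then $T\cA=\cA T$ is a weak T-ideal. By $T_B\subset\cJ$ we denote the T-ideal of identities of $B$.
For $0\ne\alpha=\sum\alpha_\sigma\sigma\in KS_m$, let $Q_\alpha$ be the weak T-ideal generated by the polynomial of Capelli type
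\begin{equation}\label{capelli}
\sum_{\sigma\in S_m}\alpha_\sigma\,x_{\sigma(1)}y_1x_{\sigma(2)}y_2\cdots x_{\sigma(m)}y_m
\end{equation}
and by all polynomials obtained from it by deleting some of the $y_i$.

\section{Main results: A sharp bound for special Jordan algebras}

\begin{Th}\label{Tmain}
Let $I$ be a nonzero weak T-ideal. Then $c_n(\cA/I)\le C^n\sqrt{n!}$.
In particular, every special Jordan PI-algebra $J$ satisfies
$$c_n(J)\le C^n\sqrt{n!},\qquad n\ge1.$$
The bound is sharp up to the exponential factor, since $c_n(B)\ge\sqrt{(n-2)!}$.
\end{Th}

\begin{Corr}\label{Cgap}
For a special Jordan algebra $J$, either $c_n(J)\ge(n-1)!$ for all $n$, or $c_n(J)\le C^n\sqrt{n!}$.
Thus the growths $\Psi^q_\alpha$ with $q\ge3$, and $\Psi^2_\alpha$ with $\alpha>2$, do not occur, even up to an exponential factor.
\end{Corr}

Codimensions do not change under field extensions. So we assume from now on that $K$ is algebraically closed and uncountable.
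The second main result is the structure theorem behind the bound.

\begin{Th}\label{Tstr}
Let $I$ be a nonzero weak T-ideal. Then $(T_B\cA\cdot Q_\alpha)^N\subset I$ for some $\alpha\ne0$ and some $N$.
\end{Th}

In Section~\ref{Swords} we bound the growth modulo $Q_\alpha$ by a stack algorithm on words.
Sections~\ref{Ssolv}--\ref{Snil} prove Theorem~\ref{Tstr}, and Section~\ref{Sfin} completes the proof of Theorem~\ref{Tmain}.

Several ideas are borrowed. Counting reduced words goes back to Latyshev and Razmyslov, see~\cite{Raz}.
The passage to superalgebras is due to Kemer~\cite{Kemer} and Zelmanov~\cite{ZeEngel}.
Lemma~\ref{Lpol} is a noncommutative form of Snowden's principle that superspaces detect radicals~\cite{Snow}.
In Section~\ref{Snil}, Step~1 is inspired by Zelmanov's tetrad eaters~\cite{ZePrime}, and Step~2 is a variant of Shestakov's theorem~\cite{She}.

\begin{Remark}
The bound holds for all algebras in the variety generated by a special PI-algebra.
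We do not prove it for other Jordan PI-algebras, and for them the conjecture of~\cite{Pe23} remains open; we expect the same bound.
We also do not determine which overexponential growths occur below $\sqrt{n!}$.
\end{Remark}

\section{Weak identities and superalgebras}

\subsection{Spanning sets}
Let $\cA_k$ be the span of products of at most $k$ elements of $\cJ$, with $\cA_0=K$.
For a weak T-ideal $I$, denote by $A$, $J$, $A_k$ the images of $\cA$, $\cJ$, $\cA_k$ modulo $I$.
The graded algebra $\Gamma=\bigoplus_k\Gamma_k$, $\Gamma_k=A_k/A_{k-1}$, is generated by the images $du\in\Gamma_1$ of the elements $u\in J$, and these anticommute.
We shall often use the identity
\begin{equation}\label{cyc}
[a\circ b,c]=[a,b\circ c]+[b,a\circ c].
\end{equation}

\begin{Lemma}\label{Lspan}
\begin{enumerate}
\item $\cA_k$ is spanned by $1$ and the elements $x_{i_1}\cdots x_{i_s}u$, where $0\le s<k$, $i_1<\dots<i_s$, $u\in\cJ$. Hence, for a T-ideal $T\subset\cJ$,
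$$c_n(\cA/T\cA)\le\sum_{j=1}^n\binom nj c_j(\cJ/T).$$
\item If $U,U'$ are invariant subspaces, then $U\cA U'\subset\cA U(K+\cJ)U'$.
Hence a product of finitely generated weak T-ideals is finitely generated.
\item The T-ideal of $\cJ$ generated by a multilinear polynomial $t$ is spanned by the values of $t$, $t\circ x$ and $(t\circ x)\circ y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1) By~\eqref{cyc} and induction on the degree, $[\cJ,\cJ]=[X,\cJ]$. So $\Gamma_2=dX\cdot dJ$ and $\Gamma_k=(dX)^{k-1}dJ$.

2) Let $\mathcal D$ be the unital subalgebra generated by $[\cJ,\cJ]$. From $uv=u\circ v+\frac12[u,v]$ we get $\cA=\mathcal D(K+\cJ)$.
Commutation with $[u,v]$ is a derivation preserving $\cJ$. So it preserves $U$, and $U\mathcal D=\mathcal DU$.

3) Let $U$ be the span of the values of $t$, and $U'=U+U\circ\cJ+(U\circ\cJ)\circ\cJ$.
Let $R_a$ be the Jordan multiplication by $a$. The operators $[R_a,R_b]$ are derivations, so for $u\in U$ the element $uR_aR_bR_c$ is symmetric in $a,b,c$ modulo $U'$.
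The linearized Jordan identity gives $u(R_aR_bR_c+R_cR_bR_a)\in U'$. Hence $U'$ is an ideal.
\end{proof}

We call $I$ {\it semiprime} if $Q^2\subset I$ implies $Q\subset I$ for weak T-ideals $Q$.
Let $\sqrt I$ be the sum of all weak T-ideals that are nilpotent modulo $I$.
A finitely generated weak T-ideal contained in $\sqrt I$ is nilpotent modulo $I$. By Lemma~\ref{Lspan}(2), $\sqrt I$ is semiprime.

\subsection{Superalgebras}
For a superspace $V$ consider the relatively free superalgebra
$$A(V)=\bigoplus_n P_n/(P_n\cap I)\otimes_{S_n}V^{\otimes n}.$$
The construction is exact, so it also gives $J(V)$, $A_k(V)$, $\Gamma(V)$, and $T(V)$ for a T-ideal $T$.
Multilinear relations hold there with the usual sign rule.
An expression with a repeated even (odd) generator vanishes exactly when the corresponding symmetrized (alternated) multilinear polynomial vanishes.

\begin{Lemma}\label{Lrep}
Fix $k$ and a finite set $Y$ of homogeneous generators. Consider the words in $A(V)$ that contain $n$ other homogeneous generators $u_1,\dots,u_n$ once each, and at most $kn$ letters from $Y$.
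Their span has dimension at most $C^nc_n(\cA/I)$.
\end{Lemma}
\begin{proof}
Use $uy=\pm yu+2u\circ y$ to move the letters of $Y$ to the left.
We get products $g\,u'_{\sigma(1)}\cdots u'_{\sigma(n)}$, where $g$ is a word in $Y$ and $u'_i=(\cdots(u_i\circ y)\circ\cdots)\circ y'$.
There are at most $C^n$ choices of $(g,u'_1,\dots,u'_n)$, and each contributes at most $c_n(\cA/I)$.
\end{proof}

\begin{Lemma}\label{Lpol}
Let $S$ be an invariant subalgebra of $A$ or of $\Gamma$, and let $q(x_1,\dots,x_r)\in S$ be multilinear.
Suppose that for each choice of parities of new generators $a_1,\dots,a_r$ there is $M$ such that
$$q(a)w_1q(a)w_2\cdots w_{M-1}q(a)=0\quad\text{for all }w_i\in S\cup\{1\}.$$
Then there is $N$ such that $q_1w_1q_2\cdots w_{N-1}q_N=0$ for all values $q_i$ of $q$ and all $w_i\in S\cup\{1\}$.
\end{Lemma}
\begin{proof}
Let $q_1,q_2,\dots$ be copies of $q$ in disjoint variables, and let the $w_i$ depend on further variables.
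Let $(H_j)$ be the following statement: for large $N$, the product $q_1w_1\cdots q_N$ vanishes whenever,
for each $i\le j$, we either symmetrize or alternate it in the $N$ copies of $x_i$.
The hypothesis is $(H_r)$ and the claim is $(H_0)$.

Assume that $(H_j)$ holds with length $M$, and take $N>(M-1)^2$.
Let $p$ be the product of length $N$, symmetrized or alternated in each of $x_1,\dots,x_{j-1}$. The group $S_N$ permutes the copies of $x_j$.
Choose any $M$ of the factors $q_i$. The products between them lie in $S\cup\{1\}$.
Splitting the sums for $x_1,\dots,x_{j-1}$ into cosets of $S_M$, we see from $(H_j)$ that both the symmetrizer and the antisymmetrizer of the chosen $M$ copies of $x_j$ kill $p$.
These elements form a set closed under conjugation, so the two-sided ideal they generate kills $p$.
This ideal is all of $KS_N$, because every Young diagram with $N$ boxes has a row or a column of length at least $M$. So $(H_{j-1})$ holds.
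\end{proof}

\subsection{Known results}
We use the following theorems.
\begin{itemize}
\item[(A)] The T-ideal $T_B$ is finitely generated (Vasilovsky~\cite{Vas}).
\item[(B)] A Lie algebra satisfying an Engel identity is nilpotent (Zelmanov~\cite{ZeEngel}).
Applied to a split extension, this gives: if $x^m=0$ for all $x$ in a Lie subalgebra $L$ of an associative algebra, then $L^N=0$ for some $N$.
\item[(C)] A special Jordan algebra satisfying $x^m=0$ is solvable (Zelmanov and Skosyrskii~\cite{ZS}).
\item[(D)] A finite-dimensional Jordan superalgebra, modulo a solvable ideal, is a subdirect product of simple superalgebras and unital hulls of non-unital simple ones~\cite{ZeSemi}.
Apart from those of dimension at most $27$, the simple ones are unital, and they are the superalgebras of superforms, the Kantor doubles of Grassmann algebras,
and the matrix series $M_{m,n}^+$, $Q(n)^+$, $Josp(m,2n)$, $JP(n)$~\cite{Kac,Kantor}.
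\item[(E)] If $\mathfrak h$ is a subalgebra of finite codimension $(p|q)$ in a Lie superalgebra $L$,
then there is a homomorphism from $L$ to the superalgebra $W(p|q)$ of formal vector fields whose kernel lies in $\mathfrak h$
(the Guillemin--Sternberg realization, see~\cite{Sch}).
\end{itemize}

\section{Upper bounds from Jordan words}\label{Swords}

\subsection{Jordan words and a stack}
Order the words in the same letters lexicographically from the left. A word is {\it Jordan} if it is the leading word of an element of $\cJ$.
Every letter is a Jordan word. The products $a\circ b$ and $\{a,c,b\}$ give the following rule, which is valid in superalgebras as well.
\begin{itemize}
\item[$(*)$] If $u,v$ are Jordan words and the letter $b$ is smaller than the first letter of $u$, then $ub$ and $uvb$ are Jordan words.
\end{itemize}

We read a multilinear word from the left and maintain a stack of letters $s_1<\dots<s_h$. It is initially empty, and $s_0=-\infty$.
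The next letter $b$ acts in one of three ways.
\begin{itemize}
\item If $b>s_h$, then $b$ is {\it pushed} on the stack.
\item If $s_{h-1}<b<s_h$, then $b$ {\it replaces} $s_h$.
\item If $b<s_{h-1}$, then $b$ {\it pops}: both $b$ and $s_h$ are discarded.
\end{itemize}
Letters of the first two kinds are called {\it inserted}. There are no more pops than pushes, so at least half of the letters are inserted.

\begin{Lemma}\label{Lstack}
Let $z>z'$ be inserted letters, with $z$ to the left of $z'$. The subword that starts with $z$ and ends just before $z'$ is a product of at most two Jordan words.
If $z'$ is pushed, this subword is a Jordan word.
\end{Lemma}
\begin{proof}
At a moment after $z$ is read, let $t_1<\dots<t_l$ be the entries of the stack that exceed $z$.
We claim that the subword read so far, starting with $z$, is a product $u_0u_1\cdots u_l$ of Jordan words, where the first letter of $u_i$ is at least $t_i$ for $i\ge1$.
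Initially $l=0$ and $u_0=z$. Let $b$ be the next letter.

Let $l=0$. If $b>z$, then $b$ is pushed and we put $u_1=b$. If $b<z$, we pass from $u_0$ to $u_0b$.

Let $l\ge1$. If $b$ is pushed, we put $u_{l+1}=b$. If $b$ replaces and $b>z$, we pass from $u_l$ to $u_lb$.
If $b$ replaces and $b<z$, then $l=1$ and we pass to the single word $u_0u_1b$.
If $b$ pops, then $b$ is smaller than the first letter of $u_{l-1}$, and we merge $u_{l-1}u_lb$ into one word.
All new words are Jordan by $(*)$, which proves the claim.

When $z'$ arrives we have $s_{h-1}<z'<z$, so $l\le1$. If $z'$ is pushed, then $l=0$.
\end{proof}

\subsection{Bounds on codimensions}
A multilinear word is {\it normal} for $I$ if it is not the leading word of an element of $I$. The number of normal words in $P_n$ is $c_n(\cA/I)$.

\begin{Th}\label{Twords}
\begin{enumerate}
\item If $I$ contains a nonzero multilinear polynomial of degree $m$, then $c_n(\cA/I)\le C^n(n!)^{1-1/(2m)}$.
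\item For every $\alpha\ne0$ we have $c_n(\cA/Q_\alpha)\le C^n\sqrt{n!}$.
\end{enumerate}
\end{Th}
\begin{proof}
Suppose that some $p$ letters of a word contain no decreasing subsequence of length $m+1$. Then they split into $m$ increasing subsequences.
We color both positions and letters by $m+1$ colors and order the remaining letters. So there are at most
$(m+1)^{2n}(n-p)!\le C^n(n!)^{1-p/n}$ such words.

1) After renaming the variables, the identity has leading word $x_m\cdots x_1$.
So a normal word has no subword $u_1\cdots u_m$ in which the $u_i$ are Jordan words with decreasing first letters.
By Lemma~\ref{Lstack}, its pushed letters contain no decreasing subsequence of length $m+1$.
A maximal run of consecutive replacing letters is decreasing, so it has length less than $m$. Each such run follows a push or a pop.
Hence at least $n/(2m)$ letters are pushed.

2) After renaming, $\alpha$ has a nonzero coefficient at the decreasing arrangement.
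Suppose that the inserted letters of a word contain a decreasing subsequence $z_1>\dots>z_{m+1}$.
By Lemma~\ref{Lstack} there is a subword $u_1v_1\cdots u_mv_m$, where $u_i$ is a Jordan word starting with $z_i$, and $v_i$ is a Jordan word or is empty.
Substitute the corresponding elements of $\cJ$ into~\eqref{capelli}, deleting $y_i$ when $v_i$ is empty.
The result has this subword as its leading word. So for normal words we can take $p\ge n/2$.
\end{proof}

\subsection{Words with a majority of nilpotent letters}
\begin{Lemma}\label{Lrich}
Let $Y\subset J(V)$ be a finite set of homogeneous elements such that $Y^M=0$ and $(yJ(V))^M=0$ for all $y\in Y$.
There is $N$, depending only on $M$ and $|Y|$, with the following property.
If $a-b\ge N$, then every product of $a$ elements of $Y$ and $b$ homogeneous elements of $J(V)$, in any order, is zero.
\end{Lemma}
\begin{proof}
Regard the product as a word in {\it small} letters, those from $Y$, and $b$ {\it large} letters. Order them accordingly.
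It suffices to express this word by smaller words in the same letters. We may assume that it has no $M$ consecutive small letters.

Let $h(p)$ be the number of large letters minus the number of small letters among the first $p$.
Call a position $p$ {\it good} if it is followed by a large letter and $h(p)<h(p')$ for all $0\le p'<p$, $p\ge1$.
A run of small letters lowers the minimum of $h$ by less than $M$, so there are at least $N/M-1$ good positions.
For large $N$, some $M+1$ of them carry the same letter $y$. This gives a subword $yu_1yu_2\cdots yu_My$.
Each $u_i$ starts with a large letter, and in each of its suffixes the small letters are at least as many as the large ones.

Such a word $u_i$ is Jordan. Indeed, read it from the left. Let a large letter start a new factor.
Let a small letter merge with the last two factors, or join the only one, by $(*)$. The condition on suffixes says that one factor remains at the end.
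So $yu_1\cdots yu_M$ is the leading word of an expression whose value lies in $(yJ(V))^M=0$.
\end{proof}

\section{Solvable ideals}\label{Ssolv}

For a T-ideal $T\subset\cJ$ put $T^{(0)}=T$ and $T^{(j+1)}=\{T^{(j)},T^{(j)},T^{(j)}\}$. These are T-ideals, because
$u\circ\{a,b,c\}=\{u\circ a,b,c\}-\{a,u\circ b,c\}+\{a,b,u\circ c\}$. We have
\begin{equation}\label{derived}
(T\circ T)\circ T\subset T^{(1)}\subset T\circ T,\qquad \cJ T^{(1)}+T^{(1)}\cJ\subset TT.
\end{equation}
The last inclusion follows from $u\cdot tst=\{u,t,s\}t-s(tut)$ and its mirror image.

\begin{Lemma}\label{Lsolv}
Let $I$ be semiprime and $T\subset\cJ$ a T-ideal.
\begin{enumerate}
\item If $T^{(1)}\subset I$, then $T\circ T\subset I$ and $T_BT\subset I$.
\item If $T\subset T_B$ and $T^{(j)}\subset I$ for some $j$, then $T\subset I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We compute in $A$. Let $s,s',s''\in T\circ T$ and $x,y\in J$.
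The element $s$ anticommutes with $T$, so it both commutes and anticommutes with $s'$. Thus $ss'=0$ and $sTs'=0$.
It follows that $sxs'=2s(x\circ s')=-s'xs$ and
$$sxs'ys''=4s(x\circ s')(y\circ s'')=-4s(y\circ s'')(x\circ s')=-sys''xs'=sys'xs''.$$
On the other hand, $sxs'ys''+sys'xs''=s\{x,s',y\}s''=0$. So $sxs'ys''=0$.
By Lemma~\ref{Lspan}(2), the ideal generated by $T\circ T$ has zero cube. Hence $T\circ T=0$.

Now let $t,t'\in T$. We have $tt'=-t't$ and $\{t,x,t'\}=0$, which gives
\begin{equation}\label{move}
t(x\circ t')=(x\circ t)t'.
\end{equation}
Therefore $tt'$ is central. Put $M=TTA$. The elements of $M$ annihilated by $TT$ form an invariant ideal with zero square, so they vanish.
By~\eqref{move}, the rule $p_x(tt'a)=(x\circ t)t'a$ gives a well-defined operator on $M$: if $\sum t_it_i'a_i=0$, then $TT$ annihilates $\sum(x\circ t_i)t'_ia_i$.
The operators $p_x$ commute with left multiplications, and with each other by~\eqref{move}. Let $P$ be the commutative unital algebra they generate.

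Let $A$ act on $M$ from the left, and put $v_x=x-p_x$. By~\eqref{move}, $x\circ t$ acts as $tp_x$, so $v_x$ anticommutes with $T$. The operator
$$v_{x\circ y}-p_xv_y-p_yv_x=v_x\circ v_y+p_xp_y-p_{x\circ y}$$
both anticommutes and commutes with $T$, so it is zero. Thus $v_x\circ v_y\in P$.
Hence $J$ acts on $M$ through a homomorphic image of the Jordan algebra of a symmetric bilinear form on a free $P$-module.
That algebra satisfies the identities of $B$. So $T_BTT=0$, and $T_BT=0$ by semiprimeness.

For Claim 2, Claim 1 gives $T^{(j-1)}T^{(j-1)}\subset I$. So $T^{(j-1)}\subset I$, and we use induction.
\end{proof}

\begin{Corr}\label{Cnil}
If a weak T-ideal $I$ contains $x^m$ and the standard polynomial of degree $m$, then it contains $x_1\cdots x_N$ for some $N$.
\end{Corr}
\begin{proof}
By (C), $\cJ^{(j)}\subset\sqrt I$ for some $j$. By Lemma~\ref{Lsolv}, the elements of $T=\cJ^{(j-1)}$ anticommute modulo $\sqrt I$.
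The standard identity gives $T^m\subset\sqrt I$, so $T\subset\sqrt I$. By induction $x_1\in\sqrt I$.
\end{proof}

\section{Jordan superalgebras with an odd point}\label{Spoint}

Fix a weak T-ideal $I\ne0$. Let $\VV$ be the variety of Jordan superalgebras whose free algebras are the $J(V)$.
In this section the Jordan product is written by juxtaposition, $D_{a,b}$ is the supercommutator of the left multiplications by $a$ and $b$, and the signs $\pm$ depend only on parities.

An {\it odd point} of a Jordan superalgebra $F=F_0\oplus F_1$ is a linear form $\lambda\ne0$ vanishing on $F_0$ such that
$$\lambda(au)=\pi(a)\lambda(u),\qquad a\in F_0,\ u\in F_1,$$
for some linear form $\pi$ vanishing on $F_1$.

\begin{Th}\label{Tpoint}
There is a T-ideal $E\subset\cJ$ with $c_n(\cJ/E)\le C^n$ such that $T=T_B\cap E$ has the following properties.
\begin{enumerate}
\item $\lambda(T(F))=0$ for every odd point $\lambda$ of every $F\in\VV$.
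\item The ideal $T(F)$ is solvable for every finite-dimensional $F\in\VV$.
\end{enumerate}
\end{Th}
\begin{proof}
By Lemma~\ref{Lrep} and Theorem~\ref{Twords}(1), we can fix $r$ with the following property.
For an odd generator $\theta$ and generators $z,x_1,\dots,x_r$ of any given parities, the elements
\begin{equation}\label{family}
D_{\theta,x_{\sigma(r)}}\cdots D_{\theta,x_{\sigma(1)}}z,\qquad\sigma\in S_r,
\end{equation}
are linearly dependent in $\VV$.

\smallskip
{\it The form of a point.} Let $\lambda$ be an odd point of $F\in\VV$. Adjoin a unit to $F$, with $\pi(1)=1$ and $\lambda(1)=0$; this does not affect the values of~\eqref{family}.
Put $H=\ker\pi$ and $N=H\cap\ker\lambda$, and choose an odd $\theta$ with $\lambda(\theta)=1$.
The formula $\omega(a,b)=\pi(ab)$ defines an even supersymmetric form on $H$, and $ab\in\omega(a,b)+N$ for $a,b\in H$. Hence
\begin{equation}\label{lamD}
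\lambda(D_{a,b}z)=\omega(b,z)\lambda(a)\pm\omega(a,z)\lambda(b),\qquad a,b,z\in H.
\end{equation}
Let $R=\{x\in N\mid\omega(x,H)=0\}$. For $a,b\in N$ put $x=ab-\omega(a,b)$. The linearized Jordan identity gives
\begin{equation}\label{Dcyc}
D_{\theta,x}=\pm D_{\theta a,b}\pm D_{\theta b,a}.
\end{equation}
Here $\theta a,\theta b\in K+N$, so~\eqref{lamD} yields $\omega(x,z)=\lambda(D_{\theta,x}z)=0$. Thus $NN\subset K+R$ and $RN\subset R$.
Denote by a bar the projection of $K+N$ onto $\bar N=(K+N)/(K+R)$. Then
\begin{equation}\label{rot}
\overline{D_{a,b}z}=\omega(b,z)\bar a\pm\omega(a,z)\bar b,\qquad a,b\in N,\ z\in H.
\end{equation}
Define an odd map $\mu:N\to\bar N$ by $\mu u=\overline{\theta u}$.

If $\mu=0$, then $R$ is an ideal and the quotient by $R$ is the superalgebra of a superform. In this case $\lambda(T_B(F))=0$.

\smallskip
{\it If $\mu\ne0$, then the rank of $\omega$ is at most $\rho=4r+20$.} Suppose that the rank is larger.
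Take homogeneous $u,a\in N$ and $w\in H$, and put $x=ua-\omega(u,a)\in R$.
Since $x(\theta w)\in R$, formulas~\eqref{Dcyc} and~\eqref{rot} give
\begin{equation}\label{mu}
\mu(xw)=\overline{D_{\theta,x}w}=\pm\omega(\mu u,w)\bar a\pm\omega(a,w)\mu u\pm\omega(\mu a,w)\bar u\pm\omega(u,w)\mu a.
\end{equation}
Choose $u,w$ with $\omega(\mu u,w)\ne0$. They have opposite parities, so $\omega(u,w)=0$.
By~\eqref{mu}, $\bar a\in\mu(N)$ whenever $\omega(a,w)=\omega(\mu a,w)=0$. So $\mu(N)$ has codimension at most $2$ in $\bar N$.
As the rank is large, we can now choose such a pair $u,w$ with $w\in N$. Then $xw\in R$, and the same argument shows that $\mu(R)$ has codimension at most $2$ in $\bar N$.

Hence $\mu(R)$ contains elements $e_0,\dots,e_r,f_0,\dots,f_r$ of one parity with $\omega(e_i,e_j)=0$ and $\omega(f_i,e_j)=\delta_{ij}$.
Take $u\in R$ with $\mu u=f_{i-1}$ and $a\in N$ with $\bar a=e_i$, and put $\xi_i=ua$.
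By~\eqref{mu}, $D_{\theta,\xi_i}$ acts on $\bar N$, sends $e_{i-1}$ to $\pm e_i$ and kills the other $e_j$.
Substitute a preimage of $e_0$ for $z$, and the $\xi_i$ in any order for the $x_i$.
Exactly one element~\eqref{family} is nonzero in $\bar N$, and it can be any prescribed one. This contradicts the choice of $r$.

\smallskip
{\it Points of rank at most $\rho$.} Consider the Tits--Kantor--Koecher superalgebra
$L=\mathfrak{sl}_2\otimes(K+H)\oplus D_{H,H}$. By~\eqref{lamD},
$$\mathfrak h=\mathfrak{sl}_2\otimes(K+N)\oplus\{D\in D_{H,H}\mid\lambda D=0\}$$
is a subalgebra of codimension at most $\rho+3$. We apply (E) to it.
For the standard basis $e,h,f$ of $\mathfrak{sl}_2$ we have $2e\otimes ab=[[e\otimes a,f\otimes1],e\otimes b]$.
So a multilinear Jordan polynomial $g$ of degree $n$ corresponds to a multilinear Lie polynomial of degree $2n-1$.
If the latter is an identity of $W(\rho+3|\rho+3)$, then the ideal generated by the values of $g$ lies in $\ker\lambda$.

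The codimensions of $W(p|q)$ are exponentially bounded. Indeed, on vector fields $g_i\partial_{j_i}$ a multilinear Lie monomial of degree $n$ is a combination of the expressions
$\partial^{\beta_1}g_1\cdots\partial^{\beta_n}g_n\,\partial_j$ with $\sum|\beta_i|=n-1$, and the coefficients depend only on the parities and the indices $j_i$.
Let $E_1$ be the T-ideal of all $g$ whose values generate an ideal inside $\ker\lambda$, for all odd points of rank at most $\rho$ in $\VV$.
We have shown that $c_n(\cJ/E_1)\le C^n$. Claim~1 holds for any $E\subset E_1$.

\smallskip
{\it Finite-dimensional superalgebras.} The algebra of symmetric matrices of size $n+1$ has $c_{n+1}\ge n!$, as one sees by evaluating left-normed monomials at
$e_{00}$ and $e_{i-1,i}+e_{i,i-1}$, $1\le i\le n$. By Theorem~\ref{Twords}(1) it is not in $\VV$ for large $n$.
So the members of the matrix series in (D) that belong to $\VV$ have dimension at most some $s\ge28$.
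Let $E_2$ be the T-ideal of identities common to all members of $\VV$ of dimension at most $s$.
On basis vectors, a monomial of degree $n$ is a polynomial of degree $n-1$ in $s^3$ structure constants. So $c_n(\cJ/E_2)\le C^n$.

Put $E=E_1\cap E_2$. Then $T$ vanishes on superforms and on all members of $\VV$ of dimension at most $s$.
The Kantor double $\Lambda\oplus\Lambda\theta$ of a Grassmann algebra $\Lambda$ has the odd point $\lambda(a+b\theta)=b(0)$, the constant term of $b$.
If this double is simple and belongs to $\VV$, then $T$ vanishes on it by Claim~1. Now Claim~2 follows from (D).
\end{proof}

\section{Nilpotency of T-ideals}\label{Snil}

\begin{Th}\label{Tsemi}
Let $I\ne0$ be semiprime, and let $E$ be as in Theorem~\ref{Tpoint}. Then $T_B\cap E\subset I$.
\end{Th}
\begin{proof}
Let $T$ be the T-ideal generated by one multilinear element of $T_B\cap E$. We prove that $T=0$ in $A$.

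\smallskip
{\it Step 1. For some $j$ and $k$, the subalgebra $S\subset A$ generated by $U=T^{(j)}$ lies in $A_k$.}
Let $V$ be a superspace of finite dimension. The algebra $\Gamma^{\rm ev}(V)=\bigoplus_i\Gamma_{2i}(V)$ is supercommutative.
Consider a homomorphism $\phi:\Gamma^{\rm ev}(V)\to K$.
For even $u\in J(V)$ we have $(du)^2=0$, so $\phi(du\,dv)=0$ unless both $u$ and $v$ are odd.
For odd arguments, $\phi(du\,dv)\phi(du'dv')$ is symmetric in all four of them. So $\phi(du\,dv)=\lambda(u)\lambda(v)$ for a linear form $\lambda$ vanishing on the even part.
For even $a$ and odd $u,v$, identity~\eqref{cyc} becomes $[a\circ u,v]-[a\circ v,u]=[a,u\circ v]$. Hence
$$\lambda(a\circ u)\lambda(v)=\lambda(a\circ v)\lambda(u).$$
So either $\lambda=0$ or $\lambda$ is an odd point of $J(V)$. By Theorem~\ref{Tpoint}(1), $\phi(dt\,du)=0$ for $t\in T(V)$.

This holds for all $\phi$. As the algebra has countable dimension and $K$ is uncountable, $dt\,du$ is nilpotent.
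Apply Lemma~\ref{Lpol} in $\Gamma^{\rm ev}$ to $q=dt\,dx$, where $t$ is each of the three polynomials of Lemma~\ref{Lspan}(3).
We get $(dT)^{2^j}=0$ for some $j$.
By~\eqref{cyc} and~\eqref{derived}, $dT^{(i+1)}\cdot\Gamma_1\subset(dT^{(i)})^2$.
By induction $dT^{(j)}\cdot\Gamma_k\subset(dT)^{2^j}=0$, where $k=2^j-1$. This means that $UA_k\subset A_k$, so $S\subset A_k$.

\smallskip
{\it Step 2. If $\dim V<\infty$, then $S(V)$ is a PI-algebra.}
By Lemma~\ref{Lspan}(1), $S(V)$ lies in the span of the elements $gu$, where $g$ is a word of length less than $k$ in the generators and $u\in J(V)$ is homogeneous.
There are finitely many types, a type being the word $g$ together with the parity of $u$.
Fix the types of $w_i=g_iu_i$, $1\le i\le n$, and treat the $u_i$ as new generators.
By Lemma~\ref{Lrep}, the relation $\sum_\sigma\beta_\sigma w_{\sigma(1)}\cdots w_{\sigma(n)}=0$ imposes at most $C^nc_n(\cA/I)$ linear conditions on the $\beta_\sigma$.
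By Theorem~\ref{Twords}(1), all types together impose fewer than $n!$ conditions for large $n$. So there is a common nonzero solution.

\smallskip
{\it Step 3. If $\dim V<\infty$, then $U'=U^{(1)}(V)$ lies in the Jacobson radical of $S(V)$.}
Otherwise $U'W\ne0$ for an irreducible module $W$.
By Step~2 and Kaplansky's theorem, $\dim W<\infty$, since $S(V)$ has countable dimension.
Passing to a submodule of $W\otimes K[\mathbb Z_2]$, we may assume instead that $W$ is graded and graded-irreducible.
Both $U'W$ and $\{w\mid U'w=0\}$ are graded submodules. So the first is $W$ and the second is zero.

By~\eqref{derived}, $ut$ and $tu$ lie in $S(V)$ for $u\in J(V)$, $t\in U'$. Define
$$\tau(u)\sum t_iw_i=\sum(ut_i)w_i,\qquad t_i\in U',\ w_i\in W.$$
This is well defined, because $t\sum(ut_i)w_i=(tu)\sum t_iw_i$ for all $t\in U'$.
The operator $t\,\tau(u)\tau(v)\,t'$ is the action of $tuvt'\in S(V)$. So $\tau:J(V)\to\End W$ is a homomorphism of Jordan superalgebras, and it extends the action of $U(V)$.

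The image $F$ of $\tau$ is a finite-dimensional member of $\VV$. By Theorem~\ref{Tpoint}(2), $T(F)$ is solvable.
Let $I_W$ be the weak T-ideal generated by the multilinear polynomials that vanish on $F\subset\End W$ under the sign rule.
The associative algebra generated by $F$ is graded-irreducible on $W$, so it has no nonzero nilpotent graded ideals. Hence $I_W$ is semiprime.
It contains some $T^{(i)}$, so it contains $T$ by Lemma~\ref{Lsolv}(2). Then $U'W=0$, a contradiction.

\smallskip
{\it Step 4. Let $y\in U^{(2)}(V)$ be homogeneous in degree and parity. Then there is $M$ such that $(yJ(V'))^M=0$ for all $V'\supset V$.}
Adjoin a new generator $u$, even or odd. By~\eqref{derived} and Step~3, $yu$ lies in the Jacobson radical of a positively graded algebra.
It is homogeneous in degree, so $(yu)^m=0$ for some $m$. Let $\Lambda$ be the Grassmann algebra of countable rank.
By freeness, $(yu)^m=0$ for all even and all odd $u\in J(V')\otimes\Lambda$.

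Give $A(V')$ the product $a*b=ayb$ and shift the parity by that of $y$. We obtain an associative superalgebra.
The subspace $J(V')$ is closed under $\{u,y,v\}$. So it is a Lie subsuperalgebra if $y$ is odd, and a Jordan subsuperalgebra if $y$ is even.
Its Grassmann envelope satisfies $x^{m+1}=0$ and, by nilpotency of the odd elements, the standard identity of degree $m+1$.
By (B) for odd $y$, and by Corollary~\ref{Cnil} for even $y$, all long $*$-products of elements of $J(V')$ vanish.

\smallskip
{\it Step 5. $T=0$.} Let $T'$ be the T-ideal generated by a multilinear element of $U^{(2)}$.
It is spanned by the values of three polynomials. Let $q$ be a product of $k+1$ of them in disjoint variables.
Give the variables any parities, so that $q(a)=y_1\cdots y_{k+1}$.
All words in the $y_i$ are nilpotent by Step~3. By Step~2 and Shirshov's theorem, the $y_i$ generate a nilpotent algebra.
Together with Step~4, this shows that Lemma~\ref{Lrich} applies to $Y=\{y_1,\dots,y_{k+1}\}$.

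By Step~1, an element of $S\cup\{1\}$ is a combination of products of at most $k$ elements of $J$.
So in $q(a)w_1\cdots w_{M-1}q(a)$ the letters from $Y$ outnumber the others by at least $M$, and this product vanishes for large $M$.
Thus Lemma~\ref{Lpol} applies to $q$. There are finitely many choices of $q$, so all long products of elements of $T'$ vanish.
As $I$ is semiprime, $T'=0$. Hence $T^{(j+2)}=0$, and $T=0$ by Lemma~\ref{Lsolv}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstr}]
Apply Theorem~\ref{Tsemi} to $\sqrt I$. Modulo $\sqrt I$, the elements of $E$ anticommute with those of $T_B$.
So they both commute and anticommute with $T_B\circ T_B$, and $(T_B\circ T_B)E\subset\sqrt I$.
The set $I'=\{a\in\cA\mid aE\subset\sqrt I\}$ is a semiprime weak T-ideal containing $T_B^{(1)}$.
By Lemma~\ref{Lsolv}(2), $T_B\subset I'$. Thus $T_B\cA\cdot E\cA\subset\sqrt I$.

By Lemma~\ref{Lspan}(1), $c_n(\cA/E\cA)\le C^n$. So the requirement $Q_\alpha\subset E\cA$ imposes at most $2^mC^{2m}$ linear conditions on $\alpha\in KS_m$.
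For large $m$ it has a solution $\alpha\ne0$. By (A) and Lemma~\ref{Lspan}(2), the weak T-ideal $T_B\cA\cdot Q_\alpha\subset\sqrt I$ is finitely generated.
Hence it is nilpotent modulo $I$.
\end{proof}

\section{Codimension growth and its sharpness}\label{Sfin}

The growth of $B$ is known from~\cite{Dr87}. We need only the following estimate.
\begin{Lemma}\label{LB}
$\sqrt{(n-2)!}\le c_n(B)\le(n+1)2^n\sqrt{n!}$ for $n\ge2$.
\end{Lemma}
\begin{proof}
Substitute $x_i=\beta_i+v_i$, where $\beta_i\in K$ and $v_i\in V_\infty$.
A multilinear monomial becomes a combination of products of some $\beta_i$, some pairings $(v_i,v_j)$, and at most one vector.
There are at most $2^n\sqrt{n!}$ partial matchings of $n$ points, which gives the upper bound.
For even $n$, the products $\prod(v_i\circ v_j)$ over the $(n-1)!!$ perfect matchings are linearly independent, and $(n-1)!!\ge\sqrt{(n-1)!}$.
For odd $n$, put $x_n=1$.
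\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The bound $C^n\sqrt{n!}$ holds for $T_B\cA$ by Lemmas~\ref{LB} and~\ref{Lspan}(1), and for $Q_\alpha$ by Theorem~\ref{Twords}(2).
In view of Theorem~\ref{Tstr}, it remains to check that it passes from weak T-ideals $Q,Q'$ to their product.

Let $w$ be normal for $QQ'$ but not for $Q$. Remove its shortest prefix that is not normal for $Q$.
The rest is normal for $Q'$, because leading words multiply. Hence
$$c_n(\cA/QQ')\le c_n(\cA/Q)+\sum_{i=1}^n\binom ni\,i\,c_{i-1}(\cA/Q)\,c_{n-i}(\cA/Q').$$
Since $\binom ni\sqrt{i!\,(n-i)!}\le2^n\sqrt{n!}$, the bound follows. Lemma~\ref{LB} gives the sharpness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cgap}]
If $J$ is not a PI-algebra, then $c_n(J)=\dim(\cJ\cap P_n)$. By $(*)$, all $(n-1)!$ words starting with $x_n$ are Jordan, so $c_n(J)\ge(n-1)!$.
Otherwise Theorem~\ref{Tmain} applies.
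\end{proof}

\end{document}
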